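\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{G}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The stable cohomotopy invariant]{A short construction of the stable cohomotopy Seiberg-Witten invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bauer and Furuta showed that the monopole map of a closed four-manifold has a stable cohomotopy class, which does not depend on the metric and determines the Seiberg-Witten invariant. We give a short proof. The a priori bound comes from one integration by parts and one interpolation inequality. The class is defined without trivializing any Hilbert bundle, and a single cobordism compares it with the integer invariant.
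\end{abstract}

\maketitle

\section{Introduction}

The Seiberg-Witten invariant \cite{Wi}, introduced in 1994, counts the solutions of the monopole equations on a four-manifold. Furuta \cite{Fu1,Fu2} and Bauer found that the map defining these equations carries further information. The main result of their joint paper \cite{BF} is the following.

\begin{thm}[Bauer, Furuta]\label{main}
Let $X$ be a closed connected oriented four-manifold with a $spin^c$-structure. Its monopole map $\mu$ determines a class
\[ [\mu]\in\pi^b_{\T,H}(Pic^0(X);\ind D), \]
and this class is the same for all Riemannian metrics. If $b>b_1+1$, each homology orientation gives a homomorphism from this group to $\Z$ whose value on $[\mu]$ is the Seiberg-Witten invariant.
\end{thm}

In this statement $\T$ is the circle group, and $D$ is the family of Dirac operators over the torus $Pic^0(X)=H^1(X;\R)/H^1(X;\Z)$ of dimension $b_1$. The number $b$ is the dimension of the space $H_+$ of selfdual harmonic two-forms. A homology orientation is an orientation of $H^1(X;\R)\oplus H_+$. The universe $H$ is a Hilbert space made of infinitely many copies of the trivial representation $\R$ and of the standard representation $\mathbb C$.

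The proof has three steps, and the aim of this paper is to simplify each of them.

The first step attaches a class to a compact perturbation of a linear Fredholm map. The idea goes back to Leray and Schauder \cite{LS} and to Schwarz \cite{Sch}. In \cite{BF} the target bundle is trivialized by Kuiper's theorem and completed to a Hilbert sphere, which is then retracted to finite dimensional spheres. Like Furuta \cite{Fu1}, we work on a bounded neighbourhood of the zero set. We approximate the nonlinear term by \emph{sections} of the target bundle, as Atiyah and Singer \cite{AS} did for the cokernels of a linear family. No trivialization is then needed, and every homotopy is given by linear interpolation. Other constructions are due to Okonek and Teleman \cite{OT} and, by means of six functors, to Maegawa \cite{Ma}.

The second step shows that preimages of bounded sets under $\mu$ are bounded. The proof in \cite{BF,Ba1} combines the maximum principle, elliptic estimates in $L^p$ and an induction over Sobolev spaces. We use none of these. Pairing the Weitzenb\"ock formula with $|\phi|^2\phi$ bounds the quadratic term $\sigma(\phi)$ in $L^2_1$, and one interpolation inequality then gives the result. The weight $|\phi|^2$ is taken from LeBrun \cite[\S2]{Le}, who applied it to exact solutions in order to estimate curvature. Integral estimates for variants of the monopole map also appear in \cite{Ba2,Ka}.

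The third step is the comparison with the integer invariant. Detailed treatments were given by Okonek and Teleman \cite{OT}, through virtual fundamental classes, and by Baraglia and Konno \cite{BK}, who credit an argument of Furuta. We use a virtual neighbourhood in the sense of Ruan \cite[\S2]{Ru}. With approximations by sections, the finite dimensional model is itself such a neighbourhood, up to a shear. One general position lemma then serves both to define the homomorphism and to evaluate it.

No result of \cite{BF} is used, and Remark \ref{same} checks that the class obtained is theirs. From Seiberg-Witten theory we take only the Weitzenb\"ock formula and, in the last step, the definition of the integer invariant.

\section{Fredholm maps and stable cohomotopy}

All representations of $\T$ will be sums of copies of $\R$ and $\mathbb C$. For pointed $\T$-spaces put
\[ \{P,Q\}=\colim_{U\subset H}\,[P\wedge U^+,Q\wedge U^+]^\T, \]
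where $U$ runs through the finite dimensional subrepresentations and ${}^+$ denotes one-point compactification. Suspension by any finite dimensional representation is an isomorphism of these groups.

Let $Y$ be a compact manifold with trivial action. Let $K$ be a $\T$-vector bundle of finite rank over $Y$, and let $V$ be a finite dimensional representation. An equivariant map $h$ from an invariant open subset of $K$ to $V$ defines a class $[h]\in\{K^+,V^+\}$ as soon as its zero set is compact. Namely, choose an invariant function $\beta$ with values in $[0,1]$ and compact support in the domain of $h$, equal to $1$ near the zeros. Extend $h/\beta$ by $\infty$ to a map $K^+\to V^+$. This is the usual collapse construction.

The functions $\beta$ form a convex set, so $[h]$ depends only on the germ of $h$ along its zero set. The same formula shows that $[h]$ is invariant under homotopies which are defined on an open subset of $[0,1]\times K$ and have compact zero set. Any pointed map $p:K^+\to V^+$ with the same zero set and germ as $h$ represents $[h]$, by the homotopy $p/(1-t+t\beta)$. In particular, $[h\times\mathrm{id}_U]$ is the suspension of $[h]$.

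Now let $E'$ and $E$ be Hilbert bundles over $Y$. Each is to be the sum of a real bundle with trivial action and a complex bundle with the standard action. A \emph{Fredholm map} is a continuous, equivariant, fibre preserving map
\[ f=l+c:E'\to E, \]
where $l$ is a norm continuous family of equivariant linear Fredholm operators and $c$ takes bounded sets to relatively compact sets. The base point of $x\in E'$ will always be called $y$.

\begin{lem}\label{proper}
Let $Q\subset E'$ be closed and bounded. The zeros of $f$ in $Q$ form a compact set. If there are none, then $\|f\|$ has a positive lower bound on $Q$.
\end{lem}

\begin{proof}
Let $x_n\in Q$ and $\|f(x_n)\|\to0$. Pass to a subsequence for which the base points converge to some $y$ and $c(x_n)$ converges. In a local trivialization $l_yx_n$ then converges. Since $l_y$ has closed range and finite dimensional kernel, a subsequence of the bounded sequence $x_n$ converges. Its limit is a zero of $f$ in $Q$.
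\end{proof}

Write $v_y$ for the value at $y$ of a continuous section $v$ of $E$. Every section lies in an invariant space of sections of dimension at most three. Call a finite dimensional invariant space $V$ of sections \emph{transverse} if
\[ l(E'_y)+V_y=E_y\qquad\text{for all }y\in Y. \]
Such spaces exist, because the cokernels of $l$ are finite dimensional, surjectivity is an open condition, and $Y$ is compact. For transverse $V$ the space
\[ K_V=\{(x,v)\in E'\times V: lx=v_y\} \]
is a vector bundle of finite rank, and $K_V-V$ is the index bundle of $l$ as in \cite{AS}. The twisted cohomotopy group is
\[ \pi^0_{\T,H}(Y;\ind l)=\{K_V^+,V^+\}. \]

To compare different $V$, let $W=V\oplus U$ be a larger invariant space of sections. The projection $K_W\to Y\times U$ is onto with kernel $K_V$. An equivariant splitting gives an isomorphism
\begin{equation}\label{split}
K_V\oplus U\to K_W,\qquad (x,v,u)\mapsto(x+\xi u,\ v+\zeta u+u),
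\end{equation}
with bundle maps $\xi:Y\times U\to E'$ and $\zeta:Y\times U\to Y\times V$. The complements $U$ and the splittings form affine spaces, and a composite of two such isomorphisms is again of this form. So suspension identifies the groups for all transverse $V$ in a consistent way.

Suppose now that the zero set of $f$ is bounded, and let $O\subset E'$ be a bounded invariant open set containing it. An \emph{approximation} is a bounded, continuous, equivariant map $g:\overline O\to V$ to a transverse space of sections such that
\begin{equation}\label{approx}
\|c(x)-g(x)_y\|<\|f(x)\|\qquad\text{for }x\in\partial O.
\end{equation}
Its \emph{model} is the finite dimensional map
\[ h_g:\{(x,v)\in K_V:x\in O\}\to V,\qquad h_g(x,v)=v+g(x). \]
The zero set of $h_g$ is compact. Indeed, the solutions of $v+g(x)=0$ with $x\in\overline O$ form a closed bounded subset of $K_V$. Each satisfies $f(x)=c(x)-g(x)_y$, so \eqref{approx} excludes $x\in\partial O$.

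Approximations exist by Lemma \ref{proper} and the following form of Schauder's construction.

\begin{lem}\label{schauder}
For every $\delta>0$ there are a transverse $V$ and a bounded, continuous, equivariant $g:\overline O\to V$ with $\|c(x)-g(x)_y\|<\delta$ on $\overline O$. If the bundles and $c$ are smooth, then $g$ and the sections in $V$ can be taken smooth.
\end{lem}

\begin{proof}
Since $c(\overline O)$ is relatively compact, there are finitely many sections $v_i$ such that each $c(x)$ is at distance less than $\delta$ from some $(v_i)_y$. Let $V$ be transverse and contain them. Choose a smooth function $\chi\geq0$ which is positive exactly on $(-\infty,\delta^2)$, and put $\chi_i(x)=\chi(\|c(x)-(v_i)_y\|^2)$. By convexity, $g_0=\sum\chi_iv_i/\sum\chi_i$ satisfies the inequality. So does its average $g(x)=\int_\T z^{-1}g_0(zx)\,dz$.
\end{proof}

\begin{thm}\label{class}
Let $f=l+c$ be a Fredholm map with bounded zero set. The class
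\[ [f]=[h_g]\in\pi^0_{\T,H}(Y;\ind l) \]
does not depend on $g$, $V$, $O$ or the fibre norms. It is invariant under homotopies, that is, under Fredholm maps $f_t=l_t+c_t$ over $[0,1]\times Y$ with bounded zero set.
\end{thm}

\begin{proof}
For fixed $O$ and $V$ the approximations form a convex set, so their models are homotopic with compact zero set.

Next regard $g$ as a map to $W=V\oplus U$. Under \eqref{split} the new model is the value at $t=1$ of
\[ (x,v,u)\mapsto v+t\zeta u+g(x+t\xi u)+u, \]
which is defined where $x+t\xi u\in O$. The zero set is $h_g^{-1}(0)\times0$ for every $t$, and at $t=0$ we have $h_g\times\mathrm{id}_U$. So enlarging $V$ suspends the class. Any two approximations on $O$ take values in a common $V$, and hence give the same class. Two choices of norms have a common approximation by Lemma \ref{schauder}.

To change $O$ it suffices to treat $O\subset O'$. Lemmas \ref{proper} and \ref{schauder} give a map $g$ on $\overline{O'}$ which satisfies the inequality in \eqref{approx} on all of $\overline{O'}\setminus O$. The two resulting models have the same zero set and the same germ.

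For a homotopy, carry out the construction over $[0,1]\times Y$ with sections independent of $t$. These suffice, since every point of $E$ lies on one. The bundle $K_V$ over $[0,1]\times Y$ identifies its two ends, uniquely up to homotopy. This identifies the groups for $l_0$ and $l_1$, and $h_g$ is a homotopy between models of $f_0$ and $f_1$.
\end{proof}

\begin{rem}\label{same}
In \cite{BF} one has $E=Y\times H$, and preimages of bounded sets are bounded. The class is represented there by $\rho\circ f$ on $l^{-1}(Y\times V)$, for large $V\subset H$. The map $\rho$ retracts the Hilbert sphere, with the unit sphere of $V^\perp$ removed, onto $V^+$ along great circles. It vanishes exactly on the open unit ball of $V^\perp$. On the open unit ball of $H$ it is a positive function times the orthogonal projection $P$ onto $V$.

Regard $V$ as a space of constant sections, so that $K_V=l^{-1}(Y\times V)$ and the groups agree. Take $O=\{\|f\|<1\}$. For large $V$ the map $g=Pc$ is an approximation, and $h_g=Pf$. This has the same zeros as $\rho\circ f$ and differs from it by a positive factor. So the two classes are equal.
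\end{rem}

\section{The monopole map}

Fix a metric on $X$, and let $S^\pm$ be the spinor bundles. Forms take imaginary values. Clifford multiplication identifies selfdual two-forms with trace free Hermitian endomorphisms of $S^+$, such as $\sigma(\phi)=\phi\phi^*-\frac12|\phi|^2$. For a $spin^c$-connection $A$, let $F_A$ be half the curvature of $\det S^+$. Then $D_{A+a}=D_A+a$ and $F_{A+a}=F_A+da$. With $s$ the scalar curvature, the Weitzenb\"ock formula is
\begin{equation}\label{weitz}
D_A^*D_A=\nabla_A^*\nabla_A+\tfrac14s+F_A^+.
\end{equation}

Choose a connection $A_0$ and an integer $k\geq3$. For $A\in A_0+\ker d$ consider
\[ (\phi,a)\mapsto\bigl(D_{A+a}\phi,\ F^+_{A+a}-\sigma(\phi),\ a_{harm},\ d^*a\bigr). \]
This maps the $L^2_k$-completion of $\Gamma(S^+)\oplus\Omega^1$ to the $L^2_{k-1}$-completion of $\Gamma(S^-)\oplus\Omega^+\oplus H^1\oplus\Omega^0/\R$. Dividing by the group $\CG_0$ of gauge transformations equal to $1$ at a base point gives the monopole map
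\[ \mu:\CA\to\CC \]
between Hilbert bundles over $Y=Pic^0(X)$.

To describe these bundles, choose smooth $u_1,\dots,u_{b_1}\in\CG_0$ representing a basis of $H^1(X;\Z)$. Every $A$ as above is gauge equivalent to some $A_0+\sum t_ju_j^{-1}du_j$, uniquely up to the group generated by the $u_j$. So $\CA$ and $\CC$ are smooth flat bundles, and in estimates we may take $0\leq t_j\leq1$. The fibre norms are defined by $\nabla_A$.

Write $x=(\phi,a)$ and $\mu=l+c$, where
\[ lx=(D_A\phi,\,d^+a,\,a_{harm},\,d^*a),\qquad c(x)=(a\cdot\phi,\,F_{A_0}^+-\sigma(\phi),\,0,\,0). \]
The operator $l$ is elliptic up to a term of finite rank. On forms it is injective with cokernel $H_+$. Hence $\ind l=\ind D-H_+$, and $\pi^0_{\T,H}(Y;\ind l)$ is the group written $\pi^b_{\T,H}(Pic^0(X);\ind D)$ in Theorem \ref{main}. The space $L^2_k$ is an algebra and embeds compactly in $L^2_{k-1}$. So $\mu$ is a smooth Fredholm map, and the derivatives of $c$ are compact operators.

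We will use the Gagliardo-Nirenberg inequality \cite[Lecture II]{Ni}, carried over to $X$ by a partition of unity. If $0\leq j<k$ and $j/k\leq\theta<1$, then
\begin{equation}\label{GN}
\|\nabla^jx\|_{L^r}\leq C\|x\|_{L^2_k}^{\theta}\|x\|_{L^8}^{1-\theta},\qquad
\frac1r=\frac j4+\theta\Bigl(\frac12-\frac k4\Bigr)+\frac{1-\theta}8,
\end{equation}
provided the last expression is positive.

\begin{prop}\label{bound}
If $\mu(x)$ ranges over a bounded subset of $\CC$, then $x$ ranges over a bounded subset of $\CA$. The bound is uniform in compact smooth families of metrics and connections $A_0$.
\end{prop}

\begin{proof}
By density we may take $x$ smooth. Constants will depend only on the bound for $\mu(x)$ and on the compact family. Put
\[ B=A+a,\qquad \psi=D_B\phi,\qquad \omega=F_B^+-\sigma(\phi),\qquad w=|\phi|^2. \]
Apply \eqref{weitz} for $B$ to $\phi$, and take the real $L^2$-product with $w\phi$. Since $\langle\sigma(\phi)\phi,\phi\rangle=\frac12w^2$, this gives
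\[ \int w|\nabla_B\phi|^2+\tfrac12|dw|^2+\tfrac12w^3
=\int w|\psi|^2+\mathrm{Re}\langle\psi,dw\cdot\phi\rangle-\tfrac14sw^2-w\langle\omega\phi,\phi\rangle. \]
The second term on the right is at most $\frac12|dw|^2+\frac12w|\psi|^2$. By Young's inequality, therefore,
\[ \int w|\nabla_B\phi|^2+\tfrac14w^3\leq C\int|\psi|^3+|\omega|^3+|s|^3. \]
The right side is bounded, because $L^2_{k-1}\subset L^3$.

The connection which $B$ induces on selfdual forms is the Levi-Civita connection, whatever $a$ is. Hence $|\nabla\sigma(\phi)|^2\leq Cw|\nabla_B\phi|^2$, and $\sigma(\phi)$ is bounded in $L^2_1\subset L^4$. As $|\sigma(\phi)|$ is a constant multiple of $|\phi|^2$, this bounds $\phi$ in $L^8$. It also bounds $d^+a=\omega+\sigma(\phi)-F_{A_0}^+$ in $L^2_1$. Since $d^*a$ and $a_{harm}$ are components of $\mu(x)$, the elliptic estimate bounds $a$ in $L^2_2\subset L^8$. Thus $x$ is bounded in $L^8$.

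Now use \eqref{GN} with $\theta_j=(j+\frac14)/k$, for which $1/r_j=\frac1{16}+\frac38\theta_j$. If $i+j\leq k-1$, then $\theta_i+\theta_j\leq1-\frac1{2k}$, and so $1/r_i+1/r_j<\frac12$. H\"older's inequality gives
\[ \bigl\|\,|\nabla^ix|\,|\nabla^jx|\,\bigr\|_{L^2}\leq C\bigl(1+\|x\|_{L^2_k}\bigr)^{1-1/(2k)}. \]
As $c$ is a constant plus a pointwise quadratic map, $\|c(x)\|_{L^2_{k-1}}$ satisfies the same bound. The elliptic estimate for $lx=\mu(x)-c(x)$ now yields
\[ \|x\|_{L^2_k}\leq C\bigl(\|lx\|_{L^2_{k-1}}+\|x\|_{L^2}\bigr)\leq C\bigl(1+\|x\|_{L^2_k}\bigr)^{1-1/(2k)}. \]
The exponent is less than one, so $x$ is bounded.
\end{proof}

\begin{cor}\label{metric}
The class $[\mu]\in\pi^b_{\T,H}(Pic^0(X);\ind D)$ is defined, and it depends neither on the metric nor on $A_0$.
\end{cor}

\begin{proof}
Theorem \ref{class} applies by Proposition \ref{bound}. Given a path of metrics $\gamma_t$, keep the bundles $S^\pm$ and compose Clifford multiplication with the positive isometry $(T^*X,\gamma_t)\to(T^*X,\gamma_0)$. Describe a $spin^c$-connection by the connection it induces on $\det S^+$, and a selfdual form by its action on $S^+$. Let $A_0$ move along a path as well. In the description by the $u_j$, the bundles $\CA$ and $\CC$ are then independent of $t$, up to equivalent norms. The maps $\mu_t$ form a homotopy, whose zero set is bounded by Proposition \ref{bound}. So their classes agree. The space of choices is convex, so the identification of the groups does not depend on the path.
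\end{proof}

From now on assume $b>b_1+1$ and fix a homology orientation. We recall the integer invariant from \cite[Ch.~6]{Mo}. Let $Z$ be a closed oriented manifold with a free $\T$-action, and let $e$ be the Euler class of $Z\to Z/\T$. Put
\[ n(Z)=\langle e^m,[Z/\T]\rangle\quad\text{if }\dim Z=2m+1, \]
and $n(Z)=0$ otherwise. This number is additive, and invariant under oriented cobordisms with free action. For a generic smooth selfdual form $\eta$, the equations
\[ D_B\phi=0,\qquad F_B^+-\sigma(\phi)=\eta \]
have no solution with $\phi=0$, and their linearization is onto at every solution. The solutions modulo $\CG_0$ form a closed oriented manifold $Z_\eta$, and the Seiberg-Witten invariant is $n(Z_\eta)$.

By Hodge theory, each $B$ is uniquely $A+a$ with $A\in A_0+\ker d$, $a_{harm}=0$ and $d^*a=0$. Moreover $a\mapsto(a_{harm},d^*a)$ is onto. So $Z_\eta$ is the zero set of $\mu-\eta$, and the linearization of $\mu-\eta$ is onto along it.

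One rule will orient all the manifolds that occur. The determinant line of $0\oplus l_y:T_yY\oplus\CA_y\to\CC_y$ is oriented by the homology orientation and the complex structure of $\ind D$. The compact perturbations of this operator form a convex set, so their determinant lines are oriented too, continuously in all parameters. Let $f$ be a smooth equivariant fibre preserving map from an invariant open subset of $\CA$ to $\CC$, whose derivatives are such perturbations. For a finite dimensional invariant space $V$ of smooth sections put
\[ M(f,V)=\{(x,v): f(x)=v_y,\text{ with surjective linearization at }(x,v)\}. \]
This is a finite dimensional $\T$-manifold. If $L$ is the linearization of the equation in $x$, then $\det TM(f,V)=\det L\otimes\det V$. So $M(f,V)$ is oriented relative to $V$, and a regular zero set of a map $M(f,V)\to V$ is oriented. These orientations are compatible with enlarging $V$. For $M(\mu-\eta,0)=Z_\eta$ this is the usual orientation rule, written in the Coulomb gauge. For $M(l,V)=K_V$ we take it as the definition.

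Let $M$ be a finite dimensional $\T$-manifold, possibly with boundary, on which the action is free outside the fixed set $M^\T$. Let $h:M\to V$ be equivariant with compact zero set. Call $h$ \emph{generic} if it is smooth near its zeros, no zero is fixed, and both $h$ and $h|_{\partial M}$ are transverse to $0$.

\begin{lem}\label{generic}
If $\dim M^\T<\dim V^\T$, then $h$ can be made generic by a change on a compact set. No change is needed on a given union of boundary components where the restriction of $h$ is generic.
\end{lem}

\begin{proof}
For sections of a vector bundle with no group action, the corresponding statement is the usual relative approximation and transversality theorem \cite[Ch.~2, 3]{Hi}. Apply it first to $h:M^\T\to V^\T$, where transversality means that there are no zeros. Extend the change to $M$, with compact support and vanishing on the given boundary components, and average it over $\T$. The zeros now form a compact subset of $M\setminus M^\T$. There an equivariant map to $V$ is a section of a vector bundle over the quotient manifold, and we apply the theorem again.
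\end{proof}

\begin{prop}\label{compare}
Taking $n$ of the zero set of a generic representative defines a homomorphism
\[ \tau:\pi^b_{\T,H}(Pic^0(X);\ind D)\to\Z, \]
and $\tau[\mu]$ is the Seiberg-Witten invariant.
\end{prop}

\begin{proof}
An element of the group is represented by a pointed map $p:K^+\to W^+$, where $K=K_V\oplus U$ and $W=V\oplus U$. The fixed set of the total space $K$ has dimension
\[ \dim W^\T+b_1-b\leq\dim W^\T-2. \]
So Lemma \ref{generic} applies to the open set $p^{-1}(W)$, and we may take $p$ generic. It also applies to the preimage of $W$ under a homotopy between two generic representatives, and gives an oriented cobordism with free action between their zero sets. Suspension does not change the zero set. Addition along a trivial suspension coordinate gives the disjoint union. Hence $\tau[p]=n(p^{-1}(0))$ is well defined and additive.

By Proposition \ref{bound} there is a bounded open disk bundle $O\subset\CA$ outside which $\|\mu\|>\|\eta\|$. Choose a smooth approximation $g:\overline O\to V$ for $\mu$, and put
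\[ f_t(x)=(1-t)(\mu(x)-\eta)+t\,(lx+g(x)_y). \]
On $\partial O$ we have $\|f_t-\mu\|<\|\mu\|$ by \eqref{approx}. So the zeros of $f_t$ lie in $O$. By Lemma \ref{proper}, whose proof uses the map only on $Q$, they form a compact set $N\subset[0,1]\times O$. Enlarge $V$ until its values span the cokernel of the linearization of $f_t$ at every point of $N$. By the implicit function theorem,
\[ M=\bigcup_{0\leq t\leq1}\{t\}\times M(f_t,V) \]
is a manifold with boundary, oriented relative to $V$, and
\[ \dim M^\T=\dim V^\T+b_1-b+1<\dim V^\T. \]
The map $h:M\to V$, $h(t,x,v)=v$, has the compact zero set $N\times0$.

At $t=0$ the map $h$ is generic, and its oriented zero set is $Z_\eta$. At $t=1$ the equation is $lx=(v-g(x))_y$. So the shear $(x,v)\mapsto(x,v-g(x))$ maps $M(f_1,V)$ diffeomorphically onto the domain of $h_g$ in $K_V$, and it turns $h$ into $h_g$. It preserves orientation, as one sees by scaling $g$ down to zero.

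Use Lemma \ref{generic} to make $h$ generic without changing it at $t=0$. At $t=1$ we obtain a generic map $h'$ which differs from $h_g$ only on a compact set, so that $[h']=[h_g]=[\mu]$. The zero set in $M$ is an oriented cobordism with free action from $Z_\eta$ to $h'^{-1}(0)$. Therefore $\tau[\mu]=n(Z_\eta)$.
\end{proof}

Corollary \ref{metric} and Proposition \ref{compare} together prove Theorem \ref{main}.

\end{document}
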